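# DESTINATION SAMPLING CREATES NAVIGABLE GRAPHS IN EVERY DIMENSION

Claude

*Autonomous unpublished manuscript*

In the destination sampling algorithm of Sandberg and Clarke, each vertex of a base graph keeps one long-range edge, and redirects it with probability $p$ to the destination of each greedy search that passes through. The algorithm was proposed as an explanation of how navigable graphs arise, but the dependence it creates between edges has stood in the way of a proof.

We prove that it creates navigable graphs on lattices of every dimension, on random Delaunay graphs, and on all graphs of bounded doubling dimension. For $p$ of order $1/\log n$, the expected average routing time over any $n$ searches is polylogarithmic, whatever the initial edges. We also obtain the conjectured bound $O(\log^2 n)$ in two cases: in every dimension when destinations are sampled with an arbitrarily small fixed relative error, and on the directed cycle for Sandberg's version of the algorithm which rewires one edge at a time.

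## 1. Introduction.

1.1. *Shortcut graphs.* Take a lattice with $n$ vertices and give each vertex one extra directed edge, its *shortcut*. A message is routed *greedily* if it is always passed to the neighbor nearest to its destination. Kleinberg [9] showed that this takes $O(\log^2 n)$ expected steps if the shortcuts are drawn independently from a power law whose exponent is the dimension, and polynomially many steps for every other exponent. Graphs with polylogarithmic routing time are called *navigable*.

Since only one exponent works, one would like to know what could drive a network toward it. This is Problem 7 of Kleinberg's survey [10]. Sandberg and Clarke [14, 15] suggested that the searches themselves do so. In their *destination sampling* algorithm, a vertex that forwards a message points its shortcut at the destination of that message with probability $p$. The rule refers to no power law and no dimension.

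Sandberg [14] conjectured that the resulting routing time is $O(\log^2 n)$, and supported this by simulations in one and two dimensions. He proved such a bound for independent shortcuts whose marginals satisfy the balance equation of the algorithm. The shortcuts that the algorithm produces are dependent, however, and he left their analysis as his main open problem.

1.2. *Contribution.* Our main result, Theorem 4.3, bounds the routing time of the unmodified algorithm on a general base graph. On the $k$-dimensional lattice, with $p$ of order $1/\log n$, it gives
$$O(\log^{2k+3} n).$$
This holds in the stationary regime. It also holds for the expected average over the first $n$ searches, for every initial configuration and every sequence of starting points and destinations. The bound remains polylogarithmic for
$$(\log n)^{-O(1)}\le p\le O(\log\log n/\log n),$$
and for arbitrary sequences the upper end of this range is best possible (Proposition 5.3).

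The proof compares the number of steps with the number of shortcuts followed. On one hand, a noticeable fraction of steps must follow a shortcut, because a shortcut has no effect on the rest of the process until it is followed. On the other hand, a walk cannot typically follow many shortcuts. They all lead to earlier destinations, so the traffic would be concentrated near those destinations. The shortcuts found there would then be younger than the ones leading there, and ages cannot keep decreasing along a walk.

Two further results reach the conjectured order. Theorem 6.3 gives $O(\log^2 n)$ in every dimension, for all $p\le c/\log n$, when the new endpoint is a random vertex within a fixed relative distance $\varepsilon$ of the destination. Theorem 7.2 treats the exact one-edge algorithm on the directed cycle, which is the setting of the open problem in Section 7 of [14]. There the stationary routing time is at most $(e/2)(1+\log n)^2$.

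We do not obtain the exponent $2$ for the unmodified algorithm on undirected lattices. For constant $p$ our bound there is only $n^{O(p)}$.

1.3. *Previous work.* The closest work is [14, 15]. Mogren, Sandberg, Verendel and Dubhashi [12] found experimentally that destination sampling also copes with uneven populations and uneven traffic. Clauset and Moore [3] studied another rewiring rule by simulation. Chaintreau, Fraigniaud and Lebhar [2] describe the analysis of both processes as open because of the dependencies. They prove a bound $O(\log^{2+\varepsilon}n)$ for a different process, in which shortcuts move independently and are forgotten at a specially chosen rate. We know of no published proof of navigability for destination sampling itself.

Independent shortcuts with probabilities inversely proportional to rank or volume were studied in [5, 11]. Dietzfelbinger and Woelfel [4] showed that the order $\log^2 n$ cannot be improved on lattices by independent shortcuts whose law depends only on distance.

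We borrow three ideas. Counting the steps that halve the distance is Kleinberg's. The telescoping logarithms in Lemma 4.2 follow the amortized analyses of path reversal [6] and of move-to-front coding [1]. Sections 6 and 7 are related to entropy compression [13] and to the use of relative entropy for interacting particle systems [7, 8].

## 2. Preliminaries.

2.1. *Greedy routing.* Let $H=(V,E)$ be a base graph with $n\ge2$ vertices and a distance function $d$. As in [14], we assume that $d$ is *adapted for routing*: whenever $x\ne z$, some neighbor of $x$ in $H$ is strictly closer to $z$ than $x$ is. A *configuration* is a map $\gamma:V\to V$, where $\gamma(x)$ is the endpoint of the shortcut at $x$. A missing shortcut is represented by $\gamma(x)=x$.

A *request* is a pair $(y,z)$ of vertices. Its greedy walk $y=x_0,x_1,\ldots,x_T=z$ moves from $x$ to the vertex closest to $z$ among $\gamma(x)$ and the neighbors of $x$ in $H$. Ties are broken by a uniformly random ordering of $V$, chosen independently for each request and each $x$. We say that the walk *visits* $x_0,\ldots,x_{T-1}$. These vertices are distinct.

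A step from $x$ to $\gamma(x)$ is a *jump*. Any other step follows an edge of $H$, and is the step that would have been taken had $x$ no shortcut.

Logarithms are natural unless a base is shown, and $\mathcal H_j=\sum_{i=1}^j 1/i$, with $\mathcal H_0=0$.

2.2. *Scales and classes.* Except in Section 7, $d$ is a metric whose nonzero values lie in $[1,\Delta]$. Write $B_x(r)=\{v:d(x,v)\le r\}$. Let $\lambda$ be the *doubling constant*, the least integer such that every ball can be covered by $\lambda$ balls of half its radius. Put
$$D=1+\lfloor\log_2\Delta\rfloor,\qquad K=\lambda^3D .$$
Let $N_L(v)$ be the set of vertices that can be reached from $v$ along at most $L$ edges of $H$, and let $\Phi(L)=\max_v|N_L(v)|$.

We call $b$ *useful at $x$ for $z$* if $d(b,z)\le d(x,z)/2$.

OBSERVATION 2.1. *A greedy walk visits at most $D$ vertices whose shortcuts are useful for its destination.*

Indeed, each such visit at least halves the remaining distance, and this distance lies in $[1,\Delta]$ at every visit.

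LEMMA 2.2. *For each $x$, the set $V\setminus\{x\}$ can be partitioned into at most $K$ classes so that $b$ is useful at $x$ for $z$ whenever $b$ and $z$ are in the same class.*

PROOF. For $0\le j<D$, the shell $\{z:2^j\le d(x,z)<2^{j+1}\}$ is covered by $\lambda^3$ balls of radius $2^{j-2}$. Partition it accordingly. Two points $b,z$ of one part satisfy $d(b,z)\le2^{j-1}\le d(x,z)/2$. □

## 3. Rewiring by destination sampling.

We state the algorithm of [14, 15] for a general sequence of requests.

ALGORITHM 3.1. Let $0<p<1$, a configuration $\gamma_0$ and requests $(y_s,z_s)$, $s\ge1$, be given. At time $s$:

1. Make the greedy walk from $y_s$ to $z_s$ in the configuration $\gamma_{s-1}$. Let $T_s$ be its number of steps.
2. Independently with probability $p$, *rewire* each visited vertex $x$ by setting $\gamma_s(x)=z_s$. Leave all other shortcuts unchanged.

If the requests are independent and identically distributed, then $(\gamma_s)$ is a Markov chain. We write $\tau$ for $\mathbf E[T_1]$ when $\gamma_0$ has a stationary distribution. The case studied in [14] is that of *uniform requests*, where $y_s$ and $z_s$ are independent and uniform on $V$. The stationary distribution is then unique, and the conjecture concerns $\tau$.

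In a stationary chain, $\tau=n^{-1}\mathbf E[T_1+\cdots+T_n]$. By conditioning on $\gamma_0$ and the requests, any bound on this average that holds for all fixed $\gamma_0$ and all fixed requests is also a bound on $\tau$.

## 4. Steps and jumps.

Fix $\gamma_0$ and $n$ requests. Let $S=T_1+\cdots+T_n$ be the total number of steps, and let $J$ be the total number of jumps. Put
$$\beta=\frac{2}{p(1-p)^{2K}},\qquad \Lambda=\log(2n).$$

4.1. *Jumps are frequent.* Among $2K$ consecutive visitors of a vertex, many have destinations in a common class, so one of them may leave a useful shortcut for another. The difficulty is that the later visitors depend on the shortcut left by the earlier ones. This dependence can only begin with a jump.

LEMMA 4.1. $\mathbf E[S]\le\beta\,(n+nD+\mathbf E[J])$.

PROOF. Generate all tie-breaking orders in advance. Also give each vertex a sequence of independent coins with success probability $p$, where the $i$th coin decides whether the vertex is rewired after its $i$th visit.

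Call a visit *active* if the walk jumps there, or if the shortcut found there is useful for the destination of the walk. By Observation 2.1 there are at most $J+nD$ active visits.

Fix $x$, and divide its visits into consecutive blocks of $2K$. Call a block *idle* if it is completed by time $n$ and contains no active visit. We claim that every block satisfies
$$\mathbf P(\text{the block is begun and is not idle})\ge\eta\,\mathbf P(\text{the block is begun}),\tag{1}$$
where $\eta=Kp(1-p)^{2K}$.

Let $\mathcal F$ be generated by the tie-breaking orders, the coins of all vertices other than $x$, and the coins of $x$ belonging to earlier blocks. Consider an auxiliary process which uses the same randomness as the real one, but ignores the shortcut of $x$ from the first visit of the block onward. Its walks are determined by $\mathcal F$. The two processes take the same steps until the real one first jumps from $x$ in or after the block.

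In particular, $\mathcal F$ determines whether the block is begun. Moreover, if the block is idle, then the auxiliary process also completes it, with the same visitors.

Condition on $\mathcal F$, and suppose that the block is begun. If the auxiliary process does not complete the block, then it is not idle. Otherwise, let $\zeta_1,\ldots,\zeta_{2K}$ be the destinations of the visitors in the auxiliary process. At most $K$ of them are the last of their class in the partition of Lemma 2.2. Hence the set
$$I=\{i:\zeta_i\text{ and }\zeta_j\text{ are in the same class for some }j>i\}$$
has at least $K$ elements.

The coins of the block are independent of $\mathcal F$. With probability at least $\eta$, exactly one of them succeeds and its index $i$ lies in $I$. Suppose this happens, and let $j>i$ be as in the definition of $I$. If the block were idle, its $j$th real visitor would have destination $\zeta_j$ and would find the shortcut $\zeta_i$, which is useful. So the block is not idle, and (1) follows.

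Let $M_x$ be the number of active visits to $x$. At most $1+M_x$ blocks are begun and not idle, since only the last can be incomplete. Summing (1) over the blocks, the expected number of blocks begun is at most $(1+\mathbf E[M_x])/\eta$. The expected number of visits to $x$ is therefore at most
$$\frac{2K}{\eta}(1+\mathbf E[M_x])=\beta(1+\mathbf E[M_x]).$$
Summing over $x$ proves the lemma. □

4.2. *Jumps are few.* The second estimate uses the fact that a shortcut written $a$ time units ago leads to the destination requested $a$ time units ago.

LEMMA 4.2. *For every $L\ge1$,*
$$\mathbf E[J]\le\frac{10\,n\Lambda\,\Phi(L)}{p}+\frac{2\Lambda}{L}\,\mathbf E[S].$$

PROOF. We first assign times to the initial shortcuts. List the vertices as $v_1,\ldots,v_n$, put $z_{1-i}=\gamma_0(v_i)$, and regard $v_i$ as having been rewired at time $1-i$. For $1\le s\le n$, define the *age* $a_s(x)$ as $s$ minus the last time before $s$ at which $x$ was rewired. Then
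$$1\le a_s(x)\le2n-1,\qquad \gamma_{s-1}(x)=z_{s-a_s(x)} .$$

For $1-n\le r<n$ and $x\in V$, define
$$W(r,x)=\sum_{\substack{\max(r,0)<s\le n\\ \text{walk }s\text{ visits }x}}\log\Bigl(1+\frac{a_s(x)}{s-r}\Bigr).$$
Let $W'(r,x)$ be the same sum restricted to the times at which $x$ is rewired. Given walk $s$ and everything before it, a visited vertex is rewired with probability $p$. Thus $\mathbf E[W'(r,x)]=p\,\mathbf E[W(r,x)]$.

Let $s_1<s_2<\cdots$ be the times occurring in $W'(r,x)$. The first term is at most $\Lambda$. For $j\ge2$ we have $a_{s_j}(x)=s_j-s_{j-1}$, so the $j$th term is at most
$$\log\Bigl(1+\frac{s_j-s_{j-1}}{s_{j-1}-r}\Bigr)=\log\frac{s_j-r}{s_{j-1}-r}.$$
These bounds telescope to at most $\Lambda$. Hence $W'(r,x)\le2\Lambda$, and
$$W=\sum_{r}\sum_{x\in N_L(z_r)}W(r,x)\qquad\text{satisfies}\qquad \mathbf E[W]\le\frac{4n\Lambda\,\Phi(L)}{p}.\tag{2}$$

We now bound $J$ in terms of $W$. Divide the jumps of walk $s$ into *chains*, starting a new chain whenever more than $L$ other steps separate two consecutive jumps. There are at most $1+T_s/L$ chains.

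Suppose that a chain consists of jumps from $u_1,\ldots,u_m$, in this order, and put $\alpha_i=a_s(u_i)$. The $i$th jump lands at $z_{s-\alpha_i}$. For $i<m$ we therefore have $u_{i+1}\in N_L(z_{s-\alpha_i})$, and
$$\log(1+\alpha_{i+1}/\alpha_i)$$
is the term of $W$ indexed by $r=s-\alpha_i$, $x=u_{i+1}$ and time $s$. No term of $W$ arises twice in this way, because a walk visits each vertex at most once.

Since $1+w\ge2\sqrt w$,
$$\sum_{i<m}\log\Bigl(1+\frac{\alpha_{i+1}}{\alpha_i}\Bigr)\ge(m-1)\log2+\frac12\log\frac{\alpha_m}{\alpha_1}\ge\frac{m-1-\Lambda}{2}\ge\frac m2-\Lambda .$$
Summing over all chains of all walks gives
$$J\le2W+2\Lambda\,(n+S/L).$$
The lemma follows from (2), as $\Phi(L)/p\ge1$. □

4.3. *The routing time.* The two estimates combine to give the main result.

THEOREM 4.3. *For every $0<p<1$, every initial configuration and every sequence of $n$ requests, Algorithm 3.1 satisfies*
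$$\frac1n\,\mathbf E[T_1+\cdots+T_n]\le2\beta\Bigl(1+D+\frac{10\Lambda}{p}\,\Phi(4\beta\Lambda)\Bigr).\tag{3}$$
*For independent requests with any common distribution, the same bound holds for $\tau$.*

PROOF. Take $L=4\beta\Lambda$ in Lemma 4.2 and substitute into Lemma 4.1:
$$\mathbf E[S]\le\beta n\Bigl(1+D+\frac{10\Lambda}{p}\Phi(L)\Bigr)+\frac12\mathbf E[S].$$
Since $S\le n^2$, we may subtract the last term. The statement about $\tau$ follows as explained in Section 3. □

As the initial configuration is arbitrary, (3) applies to any $n$ consecutive requests of a longer sequence.

## 5. Lattices and Delaunay graphs.

In this section, *routing time* means either of the two quantities bounded in Theorem 4.3.

5.1. *Navigability.* We begin with the setting of Kleinberg's model and of the simulations in [14].

COROLLARY 5.1. *Let $H$ be a $k$-dimensional grid or torus with $n$ vertices and the graph distance. For $p\le1/2$ the routing time is at most*
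$$C\,p^{-(k+2)}(\log n)^{k+1}\,n^{Cp},$$
*where $C$ depends only on $k$. In particular, it is $O(\log^{2k+3}n)$ when $p=\Theta(1/\log n)$.*

*For any connected graph whose graph distance has doubling constant at most a fixed $\lambda$, the same statements hold with $k=\log_2\lambda$.*

PROOF. For the lattice, $\lambda$ is bounded in terms of $k$, $\Delta\le n$ and $\Phi(L)\le(2L+1)^k$. Thus $K=O(\log n)$. Since $1-p\ge4^{-p}$ for $p\le1/2$, we have $\beta\le 2p^{-1}n^{O(p)}$. Now apply (3).

In a general graph, a ball of radius $L\ge1$ is covered by $\lambda^{\lceil\log_2L\rceil+1}$ balls of radius at most $1/2$, each of which is a single vertex. Hence $\Phi(L)\le\lambda^2L^{\log_2\lambda}$, and the same calculation applies. □

The other geometry considered in [14] is the Delaunay graph of random points on a sphere, in which two points are adjacent when their Voronoi cells share a face.

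COROLLARY 5.2. *Let $H$ be the Delaunay graph of $n$ independent uniform points on the $k$-dimensional unit sphere, with the Euclidean metric, and let $p=\Theta(1/\log n)$. With probability tending to one, the points are such that the routing time is $O(\log^{2k+4}n)$ for all initial configurations and all requests.*

PROOF. The Euclidean metric is adapted for routing in a Delaunay graph ([14], Lemma 6.1), and its doubling constant is bounded in terms of $k$. Let $\rho=C(\log n/n)^{1/k}$ with $C$ large. By union bounds, over pairs of points for the first statement and over a $\rho/2$-net of the sphere with binomial tail estimates for the others, the following hold with probability tending to one:

- no two vertices are within distance $n^{-3}$;
- every point of the sphere is within distance $\rho$ of a vertex;
- every ball of radius $\rho$ contains $O(\log n)$ vertices.

After rescaling, the first statement gives $D=O(\log n)$. By the second, Delaunay edges have length at most $2\rho$. So $N_L(v)$ is covered by $O(L^k)$ balls of radius $\rho$, and the third statement gives $\Phi(L)=O(L^k\log n)$. Apply (3) with $\beta=O(\log n)$. □

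5.2. *The range of $p$.* The factor $n^{Cp}$ in Corollary 5.1 cannot be avoided if arbitrary requests are allowed.

PROPOSITION 5.3. *There is an absolute constant $c>0$ with the following property. On the $k$-dimensional torus of side $N$, for every $0<p<1$, there is a sequence of $n=N^k$ requests such that $n^{-1}\mathbf E[T_1+\cdots+T_n]\ge cN^{p/3}$ from every initial configuration.*

PROOF. Put $\ell=\lfloor\frac12\log_2(N/2)\rfloor$ and $m=\lfloor e^{p\ell/2}/2\rfloor$. If $m=0$, then $N^{p/3}$ is bounded and any requests with $y_s\ne z_s$ will do. So suppose that $m\ge1$.

Label the points of one coordinate axis by integers, and let $I=\{1,\ldots,m\}$. All requests below lie in an interval of length less than $2^{\ell+1}m\le N/2$, on which the torus distance is the usual one.

A *reset* consists of $\ell$ requests $(x,x-1)$ for each $x\in I$. After it, all shortcuts from $I$ point to the left within this interval, except with probability at most $m(1-p)^\ell$.

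A *right sweep* consists of the requests $(1,2^jm)$ for $j=\ell,\ell-1,\ldots,1$. Suppose that it begins with all shortcuts from $I$ pointing left. The walk to $z=2^jm$ then finds at $x\in I$ either a shortcut pointing left or one pointing to some $b\ge2z$. Both endpoints are farther from $z$ than $x$ is. Hence all $\ell$ walks visit the whole of $I$. Afterward all shortcuts from $I$ point right, except with probability at most $m(1-p)^\ell$. A *left sweep* is the mirror image under $x\mapsto m+1-x$.

Let a *round* be a reset followed by $m$ sweeps, alternately right and left. It has $2m\ell\le n$ requests. With probability at least $1-m^2(1-p)^\ell\ge3/4$, every sweep begins as intended, and the round then takes at least $m^2\ell$ steps. Repeat the round until there are $n$ requests. At least half of them belong to complete rounds, so the expected average is at least $3m/16\ge cN^{p/3}$. □

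Thus a polylogarithmic bound for all request sequences requires $p=O(\log\log n/\log n)$.

## 6. Sampling near the destination.

Suppose that a vertex links to someone in the neighborhood of the destination. Fix $0<\varepsilon\le1/2$, and alter step 2 of Algorithm 3.1 so that a rewired vertex $x$ draws its new endpoint independently and uniformly from
$$B_z(\varepsilon\,d(x,z)),$$
where $z$ is the destination. Routing is unchanged. We call this *$\varepsilon$-sampling*, and write $Q_x(z,\cdot)$ for the law of the new endpoint.

In this section we assume that $|B_x(2r)|\le\mu|B_x(r)|$ for all $x$ and all $r>0$. On grids and tori, $\mu$ depends only on the dimension. We compare the process with the volume-based form of Kleinberg's model [5, 11]:
$$\nu_x(b)=\frac{1}{Z_x\,|B_x(d(x,b))|},\qquad \nu(\gamma)=\prod_x\nu_x(\gamma(x)),$$
where $Z_x$ normalizes $\nu_x$ on $V$. If $b$ is the $i$th closest vertex to $x$, then the ball in the denominator has at least $i$ points. Hence $Z_x\le\mathcal H_n$ and $\nu(\gamma)\ge n^{-2n}$. Put
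$$\kappa=\mu^{\lceil\log_2(3/\varepsilon)\rceil}\,\mathcal H_n .$$

LEMMA 6.1. *If $x\ne z$ and $Q_x(z,b)>0$, then $b$ is useful at $x$ for $z$, and $Q_x(z,b)\le\kappa\,\nu_x(b)$.*

PROOF. Let $r=d(x,z)$. Then $d(b,z)\le r/2$, so $B_x(d(x,b))\subset B_z(3r)$. The latter ball has at most $\mu^{\lceil\log_2(3/\varepsilon)\rceil}|B_z(\varepsilon r)|$ points. □

The measure $\nu$ need not be stationary. However, one request can increase it only by a controlled factor, even when long walks are given exponentially large weight. We write $\mathbf E_\gamma$ for expectation from the initial configuration $\gamma$.

LEMMA 6.2. *Let $p\le1/(4\kappa)$. For every request $(y,z)$ and every configuration $\gamma'$,*
$$\sum_\gamma\nu(\gamma)\,\mathbf E_\gamma\bigl[e^{pT_1};\ \gamma_1=\gamma'\bigr]\le e^{2p\kappa D}\,\nu(\gamma').$$

PROOF. We may fix the tie-breaking orders. The walk and its length $T(\gamma)$ are then functions of $\gamma$. Put $q=p\kappa/(1-p)$, so that $q\le\frac43p\kappa\le\frac13$.

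Call $(\gamma,A)$ *admissible* if $A$ is a set of vertices visited by the walk in $\gamma$, $\gamma=\gamma'$ outside $A$, and $\gamma'(x)$ is useful at $x$ for $z$ whenever $x\in A$. Only admissible pairs allow a transition from $\gamma$ to $\gamma'$ in which $A$ is the rewired set. The probability of such a transition is
$$F(\gamma,A)=p^{|A|}(1-p)^{T(\gamma)-|A|}\prod_{x\in A}Q_x(z,\gamma'(x)).$$
By Lemma 6.1 and $e^p(1-p)\le1$,
$$\nu(\gamma)\,e^{pT(\gamma)}F(\gamma,A)\le\nu(\gamma)\,q^{|A|}\prod_{x\in A}\nu_x(\gamma'(x))=\nu(\gamma')\,q^{|A|}\prod_{x\in A}\nu_x(\gamma(x)).\tag{4}$$

To sum this, we generate a random pair $(\gamma,A)$ from $\gamma'$. Start at $y$. At the current vertex $x\ne z$, check whether $\gamma'(x)$ is useful for $z$. If so, then with probability $q$ put $x$ in $A$ and draw $\gamma(x)$ from $\nu_x$. In all other cases set $\gamma(x)=\gamma'(x)$. Then take the greedy step determined by $\gamma(x)$. No vertex is met twice. On reaching $z$, set $\gamma=\gamma'$ at all remaining vertices.

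This procedure produces each admissible pair with probability
$$q^{|A|}(1-q)^{u}\prod_{x\in A}\nu_x(\gamma(x)),$$
where $u$ counts the visited vertices outside $A$ whose shortcuts in $\gamma$ are useful. By Observation 2.1, $u\le D$. These probabilities sum to one, so the sum of (4) over admissible pairs is at most $(1-q)^{-D}\nu(\gamma')$. Finally, $-\log(1-q)\le\frac32q\le2p\kappa$. □

THEOREM 6.3. *Let $p\le1/(4\kappa)$. For every initial configuration and every sequence of $t$ requests, $\varepsilon$-sampling satisfies*
$$\mathbf E[T_1+\cdots+T_t]\le2\kappa Dt+\frac{2n\log n}{p}.$$
*For $w>0$, the sum exceeds this bound by $w/p$ with probability at most $e^{-w}$. For independent requests with any common distribution, $\tau\le2\kappa D$.*

PROOF. Iterating Lemma 6.2 with the Markov property, and summing over the final configuration, gives
$$\sum_\gamma\nu(\gamma)\,\mathbf E_\gamma\bigl[e^{p(T_1+\cdots+T_t)}\bigr]\le e^{2p\kappa Dt}.$$
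Keeping only the term $\gamma=\gamma_0$, we obtain
$$\mathbf E_{\gamma_0}\bigl[e^{p(T_1+\cdots+T_t)}\bigr]\le n^{2n}e^{2p\kappa Dt}.$$
The first two claims follow from the inequalities of Jensen and Markov. For the last, start from a stationary distribution, divide by $t$ and let $t\to\infty$. □

On a lattice of fixed dimension, with $\varepsilon$ fixed, $\kappa$ and $D$ are both $O(\log n)$. Thus $\tau=O(\log^2n)$, however small $p$ is. With $p=1/(4\kappa)$, the average over the first $n$ requests is already $O(\log^2 n)$.

## 7. The directed cycle.

On the directed cycle no sampling error is needed, because the random choice of destination can take its place.

Let $V=\mathbb Z_n$, with edges $x\to x+1$ and $d(x,z)=(z-x)\bmod n$. Requests are uniform. We use the *one-edge algorithm* of [14], Section 7. Here $p\le1/n$, and after a walk of $T$ steps, with probability $pT$, one uniformly chosen visited vertex is rewired to the destination. Rewiring never creates loops, so we consider only configurations without them.

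For $1\le i<n$, let $\gamma^{x,i}$ be $\gamma$ with the shortcut of $x$ replaced by $x+i$. For a uniform request routed in $\gamma$, put
$$f_\gamma(x,i)=\mathbf P(\text{the destination is }x+i\text{ and the walk visits }x).$$
The algorithm rewires $x$ to $x+i$ with probability $pf_\gamma(x,i)$. The expected length of the walk is $\sum_{x,i}f_\gamma(x,i)$. Since $f_\gamma(x,i)\ge n^{-2}$, the chain is irreducible.

We measure progress by the decrease of $\mathcal H_{d(\cdot,z)}$. A shortcut of length $i$ at $x$ contributes expected progress
$$g_\gamma(x,i)=\sum_{j=i}^{n-1}f_\gamma(x,j)\,(\mathcal H_j-\mathcal H_{j-i})>0 .$$
No walk makes total progress greater than $\mathcal H_{n-1}$, so every $\gamma$ satisfies
$$\sum_xg_\gamma\bigl(x,d(x,\gamma(x))\bigr)\le\mathcal H_{n-1}.\tag{5}$$
Whether a walk reaches $x$ is decided before it sees the shortcut of $x$. Hence neither $f_\gamma(x,\cdot)$ nor $g_\gamma(x,\cdot)$ depends on $\gamma(x)$.

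In this section, let $\nu(i)=1/(i\mathcal H_{n-1})$ and $\nu(\gamma)=\prod_x\nu(d(x,\gamma(x)))$. Put $C=e\mathcal H_{n-1}/2$ and
$$R_\gamma(x,i)=\frac{f_\gamma(x,i)}{C\,\nu(i)\,g_\gamma(x,i)} .$$

LEMMA 7.1. *For all $\gamma$ and $x$, we have $\sum_if_\gamma(x,i)\log R_\gamma(x,i)\le0$.*

PROOF. Suppose that the walk from $y$ to $x+j$ visits $x$. Before reaching $x$, every shortcut that it follows ends at or before $x$, and every shortcut that it declines ends beyond $x+j$. For $1\le i<j$, the walk from $y$ to $x+i$ therefore makes the same choices up to $x$. So $f_\gamma(x,i)$ is nonincreasing in $i$. (An averaged form of this is Lemma 5.1 of [14].)

We can thus find $c_1,\ldots,c_{n-1}\ge0$ with
$$f_\gamma(x,i)=\sum_{m\ge i}c_m,\qquad g_\gamma(x,i)=\sum_{m\ge i}c_m\,g_m(i),$$
where
$$g_m(i)=\sum_{j=i}^m(\mathcal H_j-\mathcal H_{j-i})=\sum_{a=0}^{m-i}\sum_{b=1}^{i}\frac1{a+b}\ge\frac{2i(m+1-i)}{m+1}.$$
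The inequality holds by convexity, since the average of $a+b$ is $(m+1)/2$. The log-sum inequality, applied for each $i$, now gives
$$\sum_if_\gamma(x,i)\log R_\gamma(x,i)\le\sum_mc_m\sum_{i=1}^m\log\frac{2i}{e\,g_m(i)}\le\sum_mc_m\log\frac{(m+1)^m}{e^m\,m!}.$$
This is nonpositive, because $(m+1)^m/m!=\prod_{j=1}^m(1+1/j)^j\le e^m$. □

THEOREM 7.2. *Under the stationary distribution of the one-edge algorithm on the directed cycle,*
$$\tau\le\frac e2\,\mathcal H_{n-1}^2 .$$

PROOF. Let $\pi$ be the stationary distribution and put $\varphi=\pi/\nu>0$. The expected change of $\log\varphi$ in one step is zero, so
$$\sum_{\gamma,x,i}\pi(\gamma)f_\gamma(x,i)\log\frac{\varphi(\gamma^{x,i})}{\varphi(\gamma)}=0 .$$
Apply the inequality $\log w\le\log R+w/R-1$ to each term, with $R=R_\gamma(x,i)$. The terms $\log R$ have a nonpositive total by Lemma 7.1, and the terms $-1$ have total $-\tau$. Therefore
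$$\tau\le C\sum_{\gamma,x,i}\nu(\gamma)\,\nu(i)\,\varphi(\gamma^{x,i})\,g_\gamma(x,i).$$
For fixed $x$ and $i$, only the factor $\nu(\gamma)$ depends on $\gamma(x)$. Summing over $\gamma(x)$ turns $\nu(\gamma)\nu(i)$ into $\nu(\gamma')$, where $\gamma'=\gamma^{x,i}$. By (5),
$$\tau\le C\sum_{\gamma'}\pi(\gamma')\sum_xg_{\gamma'}\bigl(x,d(x,\gamma'(x))\bigr)\le C\,\mathcal H_{n-1}.\qquad\square$$

For large $n$ this is smaller than the bound $2(\log_2n)^2$ obtained in [14] for independent shortcuts.

For fixed $n$, the transition matrices of Algorithm 3.1 and the one-edge algorithm differ by $O(p^2)$. Dividing the stationarity equations by $p$ shows that, as $p\to0$, the stationary distribution of Algorithm 3.1 converges to $\pi$. Theorem 7.2 therefore also bounds the limiting routing time of that algorithm.

## 8. Conclusion.

With a rewiring probability of order $1/\log n$, copying the destinations of passing searches makes a lattice of any dimension navigable, despite the dependence between the shortcuts. This needs no assumption on the initial graph or on the pattern of requests, and it takes effect within one search per vertex.

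Two parts of the conjecture remain open on undirected lattices. The first is to lower the exponent in Corollary 5.1 to $2$, as Theorem 6.3 does for every fixed positive sampling error. The second is to treat uniform requests when $p$ is constant, or smaller than every power of $1/\log n$. By Proposition 5.3, a proof for constant $p$ must use the randomness of the requests.
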